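\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{signlemma}[theorem]{Sign Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\def\a{\alpha}
\def\f{\varphi}
\def\eps{\varepsilon}
\def\g{\gamma}

\title{\sc Symbolic dynamics for the rotating $N$-centre problem at every angular velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study a particle attracted by $N\ge3$ uniformly rotating centres, with potentials of degree $-\a$, $\a\in[1,2)$. For every small negative Jacobi constant and \emph{every} angular velocity, we show that each finite sequence of partitions of the centres is realized by a collision-free periodic solution. The bound on the Jacobi constant does not depend on the angular velocity. This removes from a theorem of Soave both the assumption of slow rotation and the restrictions on the partitions in the Newtonian case. In particular, the circular restricted $(N+1)$-body problem has a collision-free symbolic dynamics, and oscillatory motions with prescribed passages among the primaries, for all masses and all planar central configurations of $N\ge 3$ primaries.
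\end{abstract}

\section{Introduction and main results}

Let $c_1,\dots,c_N$ be distinct points of $\R^2\simeq\mathbb C$, let $m_1,\dots,m_N>0$, and put
\[
V(z)=\sum_{k=1}^N\frac{m_k}{\a|z-c_k|^\a},\qquad \Phi_\nu(z)=\frac{\nu^2}{2}|z|^2+V(z),\qquad \a\in[1,2).
\]
In the \emph{rotating $N$-centre problem} a massless particle is attracted by centres located at $e^{i\nu t}c_k$. If its position is written as $e^{i\nu t}z(t)$, the motions with \emph{Jacobi constant} $h$ are the solutions of
\begin{equation}\label{pb}
\ddot z+2\nu i\dot z=\nabla\Phi_\nu(z),\qquad \tfrac12|\dot z|^2-\Phi_\nu(z)=h.
\end{equation}

For $\nu=0$ and small $h<0$, Soave and Terracini \cite{SoTe} constructed periodic solutions which alternate long excursions with passages among the centres, each passage splitting the centres in a prescribed way. Soave \cite[Theorems 1.1--1.3]{So} extended the construction to $|\nu|<\bar\nu(h)$, where the small threshold $\bar\nu(h)$ comes from a compactness argument. When $\a=1$ he must also restrict the itineraries in order to avoid collisions. If $N\ge4$, no passage may isolate a single centre; if $N=3$, only concatenations of two particular words of length four are allowed. In this paper we remove the restriction on $\nu$ and those on the itineraries.

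\paragraph{Motivations.} When $\a=1$, the centres form a central configuration with barycentre at the origin, and $\nu$ is the angular velocity of the associated relative equilibrium, \eqref{pb} is the circular restricted $(N+1)$-body problem. Here $\nu$ cannot be taken small, and the extension of the construction to this case was left open in \cite{So}.

Two groups of results are related to this question. The first is topological and starts with Bolotin \cite{Bo} and Klein and Knauf \cite{KlKn}; see \cite{BaCa,Ca,Yu} for minimizers in homotopy classes, and \cite{BCT} for an anisotropic version of \cite{SoTe}. These papers concern fixed centres. Bolotin and Kozlov \cite{BK1,BK2} prove non-integrability and positivity of the entropy by methods which allow gyroscopic forces, when the Jacobi metric is a positive Finsler metric on a geodesically convex domain. For \eqref{pb} with $h<0$, positivity fails in the region $V<-h$.

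The second group concerns nearly parabolic motions, after McGehee \cite{Mc} and Moser \cite{Mo}. Oscillatory orbits of the circular restricted three-body problem exist for all masses \cite{GMS}. With more primaries, the intersections of the parabolic manifolds have been studied through Melnikov functions, for orbits which stay far from the primaries \cite{AGPY,GaMa}. Paradela and Terracini \cite{PaTe} found oscillatory motions in the restricted isosceles problem by a variational gluing of parabolic orbits. Recently Chen and Yu \cite{ChYu} obtained bi-parabolic and periodic solutions of the restricted $(N+1)$-body problem by minimization. For those solutions they assume a reflection symmetry of the primaries, and in several cases they allow regularizable collisions. Our results need no symmetry, no non-degeneracy condition and no assumption on the masses.

\subsection{Periodic solutions}

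Let $\cP$ be the set of the $2^{N-1}-1$ partitions of the centres into two non-empty sets. Take a collision-free arc whose ends lie on a circle $\partial B_R(0)$ surrounding the centres, and close it by an arc of that circle. We say that it \emph{separates the centres according to} $P\in\cP$ if its winding numbers are even around one class of $P$ and odd around the other. This is the notion used in \cite[Section 4]{So}; it allows self-intersections.

\begin{definition}
A collision-free solution $z:\R\to\R^2$ of \eqref{pb} \emph{follows $(P_j)\in\cP^\Z$ at radius $\bar R$} if it meets $\partial B_{\bar R}(0)$ exactly at an increasing sequence of times $(t_k)_{k\in\Z}$, always transversally, and for each $j$:
\begin{itemize}
\item $|z|>\bar R$ on $(t_{2j},t_{2j+1})$;
\item $|z|<\bar R$ on $(t_{2j+1},t_{2j+2})$, and this arc separates the centres according to $P_j$.
\end{itemize}
\end{definition}

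\begin{theorem}\label{main}
Let $N\ge3$, $\a\in[1,2)$ and $\delta>0$. For any centres and masses there is $\kappa>0$ with the following property. For every $\nu\in\R$ and every $h$ such that
\begin{equation}\label{range}
-\kappa<h<\kappa\min\{1,|\nu|\}
\end{equation}
there is $\bar R$ such that, for all $n\ge1$, every $n$-periodic sequence in $\cP^\Z$ is followed at radius $\bar R$ by a collision-free periodic solution of \eqref{pb}, with $2n$ crossings in a period. On each interval $(t_{2j},t_{2j+1})$ the argument of $e^{i\nu t}z(t)$ varies by less than $\delta$.
\end{theorem}

\begin{remark}
For $h<0$ and $|\nu|\le|h|$ the proof gives a radius $\bar R$ independent of $h$ and $\nu$, and excursions of duration $O(|h|^{-1/2-1/\a})$. Hence, for fixed $h$ and small $|\nu|$, we have $|z(t_{2j})-z(t_{2j+1})|<2\delta\bar R$, and Theorems 1.1--1.3 of \cite{So} are recovered. For larger $|\nu|$ the radius depends on $h$ and $\nu$. At $\nu=0$ the collision alternatives of \cite[Theorem 1.1]{SoTe} disappear, but our inner arcs, unlike those of \cite{SoTe}, need not be simple.
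\end{remark}

\subsection{Symbolic dynamics}

\begin{corollary}\label{symb}
Under the assumptions of Theorem \ref{main} there are a compact set $\Pi$ of initial data of collision-free solutions of \eqref{pb}, a return homeomorphism $\mathfrak R:\Pi\to\Pi$ with bounded return times, and a continuous surjection $\pi:\Pi\to\cP^\Z$ which semi-conjugates $\mathfrak R$ to the full shift. In particular the topological entropy of $\mathfrak R$ is at least $\log(2^{N-1}-1)$.
\end{corollary}

When $|h|$ is small compared with $|\nu|$, the sizes of the excursions can be prescribed too.

\begin{theorem}\label{osc}
In Theorem \ref{main}, suppose that $|h|<\kappa\min\{1,|\nu|\}$. Then there are $\bar q,C>0$ such that, for every $(P_j)\in\cP^\Z$ and all integers $q_j\ge\bar q$, some solution of \eqref{pb} follows $(P_j)$ at radius $\bar R$ and satisfies
\[
C^{-1}q_j^{2/(2+\a)}\le\max_{[t_{2j},t_{2j+1}]}|z|\le Cq_j^{2/(2+\a)}\qquad\forall j\in\Z.
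\]
\end{theorem}

If $q_j\to\infty$ as $|j|\to\infty$, the solution is \emph{oscillatory}: $\liminf|z|<\infty=\limsup|z|$ in both time directions.

\begin{corollary}
Consider the circular restricted $(N+1)$-body problem for any planar central configuration of $N\ge3$ positive masses. On every level of the Jacobi constant close enough to $0$, each sequence in $\cP^\Z$ is followed by a bounded solution and by an oscillatory solution, and each periodic sequence is followed by a periodic solution.
\end{corollary}

\subsection{Plan of the paper}

As in \cite{SoTe,So}, we construct outer arcs (Section \ref{outer}) and inner arcs (Section \ref{inner}) and then match them on a circle (Section \ref{red}). Complex conjugation changes $\nu$ into $-\nu$ and reflects the centres, so we assume $\nu\ge0$. With a constant $\kappa_1\in(0,1)$ to be fixed in Lemma \ref{pos}, we distinguish two regimes:
\[
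\text{\emph{fast}:}\quad \nu>0,\ |h|\le\kappa_1\min\{1,\nu\};\qquad
\text{\emph{slow}:}\quad h<0,\ \kappa_1\nu\le|h|,\ |h|\text{ small}.
\]
They cover \eqref{range} if $\kappa$ is small.

In the fast regime the Jacobi functional becomes positive on a branched covering of the plane, after subtraction of an exact form. This gives a compact set of minimizing parabolic orbits for each partition. We glue them by minimization, in the spirit of the anti-integrable limit \cite{BoTr} and of \cite{PaTe}. When $\a=1$ the minimizers may collide; in Section \ref{coll} we avoid the collisions by a suitable choice of the lengths of the excursions.

In the slow regime the inner arcs are close to zero-energy solutions with fixed centres. The centres may still make many turns during an excursion, and the twist of the outer dynamics may have any size. We match the arcs by a topological argument, based on a lemma about the sign of the angular momentum which is proved in Section \ref{signproof}.

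\section{Preliminaries}

Put $M=\sum m_k$, $z=re^{i\f}$, $p=\dot z+i\nu z$ and $G=\langle iz,p\rangle$. Problem \eqref{pb} is the Hamiltonian system of
\[
H(z,p)=\tfrac12|p|^2-\nu\langle iz,p\rangle-V(z)
\]
on the level $H=h$. In polar coordinates,
\begin{equation}\label{polar}
\frac{\dot r^2}{2}+\frac{G^2}{2r^2}-V=h+\nu G,\qquad \ddot r=\frac{G^2}{r^3}+V_r,\qquad \dot\f=\frac G{r^2}-\nu,\qquad \dot G=V_\f.
\end{equation}
Thus a state over a given circle is determined by $\f$, $G$ and the sign of $\dot r$. As $r\to\infty$,
\[
V=\frac{M}{\a r^\a}+O(r^{-\a-1}),\qquad V_r=-\frac M{r^{\a+1}}+O(r^{-\a-2}),\qquad V_\f=O(r^{-\a-1}).
\]
The letters $c,C$ denote positive constants, and $a\asymp b$ means $cb\le a\le Cb$.

\begin{lemma}\label{far}
For $\Gamma>0$ there are $R_\Gamma$ and $C$, independent of $h$ and $\nu$, with the following property. Suppose that a solution satisfies $r\ge R\ge R_\Gamma$ on an interval $I$, and $|G|\le\Gamma$ at some time of $I$. Then on $I$
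\begin{equation}\label{rdd}
\ddot r=-Mr^{-\a-1}\big(1+O(r^{\a-2})\big)<0,
\end{equation}
and both $G$ and $\f+\nu t$ vary by at most $e(R):=CR^{\a/2-1}<1$.
\end{lemma}

\begin{proof}
On a subinterval where $|G|\le\Gamma+1$, \eqref{rdd} follows from \eqref{polar}. There $r$ has at most two monotone pieces, and on a piece with supremum $r_1\le\infty$ we have $\dot r^2\ge c(r^{-\a}-r_1^{-\a})$. Integrating separately over $r\le r_1/2$ and $r\ge r_1/2$ gives $\int r^{-2}dt\le CR^{\a/2-1}$. Since $|\dot G|+|\dot\f+\nu|\le Cr^{-2}$, the estimates hold on the subinterval. For large $R_\Gamma$ they prevent $|G|$ from reaching $\Gamma+1$.
\end{proof}

Let $V_\eps=V+\eps\sum_k|z-c_k|^{-2}$. Fix $\rho>2\max|c_k|$ so large that
\begin{equation}\label{LJ}
2V_\eps+\langle z,\nabla V_\eps\rangle\ge cr^{-\a}\qquad\text{for } r\ge\rho,\ 0\le\eps\le1.
\end{equation}

\paragraph{A branched covering.} Let $\mathcal D=\R^2\setminus\{c_1,\dots,c_N\}$. The quotient of $\pi_1(\mathcal D)$ by the squares of the simple loops around single centres is
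\[
W=\langle a_1,\dots,a_N\mid a_1^2,\dots,a_N^2\rangle.
\]
Let $X$ be the corresponding covering of $\mathcal D$, completed by branch points of order two over the centres. It is the universal covering of the Levi-Civita surface used in \cite{Bo,KlKn}. Near a branch point it has a coordinate $\zeta$ with $z=c_k+\zeta^2$.

Concretely, cut the plane along $N$ disjoint smooth slits, which join the centres to $\partial B_\rho(0)$ and continue radially. Then $X$ consists of copies of the cut plane, or \emph{tiles}, indexed by $g\in W$. Each bank of the $k$-th slit of the tile $g$ is glued to the opposite bank in the tile $ga_k$. The tiles are the vertices of an $N$-regular tree, and $X$ is simply connected.

We call \emph{ends} the components of $\{r\ge\rho\}\subset X$. An end has coordinates $(r,\f)\in[\rho,\infty)\times\R$ and runs through the tiles of a line in the tree. Since $N\ge3$, two consecutive edges of this line determine a sector of a tile, and hence the end. So the lines of two distinct ends share at most one edge.

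\paragraph{Model arcs.} For $P\in\cP$ choose a class $A$ of $P$ with at least two elements. Choose a positively oriented simple closed curve $\ell$ in $B_\rho(0)\cap\mathcal D$ which encloses exactly $A$. Join the point $z=\rho$ to $\ell$ by a simple path $\sigma$ in $B_\rho(0)\cap\mathcal D$, meeting $\ell$ only at its endpoint.

For $R>\rho$ and $(x,y)\in\R^2$, the path $\beta_{x,y}$ goes from $(r,\f)=(R,x)$ to $(\rho,0)$ with $r$ and $\f$ affine, follows $\sigma\ell^3\sigma^{-1}$, and goes from $(\rho,0)$ to $(R,y)$ in the same way. Fix a lift of $\sigma\ell^3\sigma^{-1}$ to $X$. Then $\beta_{x,y}$ lifts to a path from the point $(R,x)$ of an end $E^-_P$ to the point $(R,y)$ of an end $E_P^+$; this normalizes $\f$ on the two ends.

\begin{lemma}\label{model}
\begin{itemize}
\item[(i)] Every collision-free path in $X$ from $(R,x)\in E_P^-$ to $(R,y)\in E_P^+$ projects to an arc which separates the centres according to $P$.
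\item[(ii)] Every deck transformation which maps $E_P^-$ onto $E_P^+$ has infinite order. In particular $E^-_P\ne E^+_P$.
\item[(iii)] No closed subarc of $\beta_{x,y}$ has winding number $\pm1$ around one centre and $0$ around all the others.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This holds for $\beta_{x,y}$, and collision-free loops in $X$ have even winding numbers.

(ii) With suitable generators, $\sigma\ell\sigma^{-1}$ represents $\mathsf u=a_1\cdots a_d$, where $2\le d=|A|<N$, and $\partial B_\rho(0)$ represents $\mathsf{uv}$, where $\mathsf v=a_{d+1}\cdots a_N$. The transformations in question are $\mathsf u^3(\mathsf{uv})^j$, $j\in\Z$. For $j\ge0$ this word is cyclically reduced. For $j<0$ it is conjugate to the cyclically reduced word $\mathsf u^2\mathsf v^{-1}(\mathsf u^{-1}\mathsf v^{-1})^{|j|-1}$. These words have length greater than one, so they have infinite order.

(iii) The vector of winding numbers of a closed subarc is either a multiple of the indicator vector $\mathbf 1_A$, or $3\cdot\mathbf 1_A+j(1,\dots,1)$ with $j\in\Z$. Neither has the stated form, since $2\le|A|<N$.
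\end{proof}

\section{Outer dynamics}\label{outer}

\subsection{Fast rotation}

Fix $\nu>0$ and $h$, on which the constants of this subsection may depend, and put $G_0=-h/\nu$.

\begin{proposition}\label{outfast}
If $R>\rho$ is large enough, the following statements hold.
\begin{itemize}
\item[(i)] For $\f_0>\f_1$ there is a solution of \eqref{pb} going from $(R,\f_0)$ to $(R,\f_1)$ through $\{r>R\}$, which depends smoothly on $(\f_0,\f_1)$. On these \emph{outer arcs} $G$ is uniformly bounded, $r$ is a strictly concave function of $\f$, and $\max r\asymp(\f_0-\f_1)^{2/(2+\a)}$ as $\f_0-\f_1\to\infty$.
\item[(ii)] There are real-analytic functions $u^\pm(r,\f)$ on $[R,\infty)\times\R$ such that $H(z,\nabla u^\pm)=h$, $\pm\partial_ru^\pm>0$, and $u^\pm-G_0\f$ is $2\pi$-periodic in $\f$.
\item[(iii)] Let $G_{\rm out}$ and $G_{\rm in}$ be the initial and final values of $G$ on an outer arc. The differences
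\begin{equation}\label{defect}
G_{\rm out}-\partial_\f u^+(R,\f_0),\qquad G_{\rm in}-\partial_\f u^-(R,\f_1)
\end{equation}
never vanish, and they tend to $0$ uniformly as $\f_0-\f_1\to\infty$.
\end{itemize}
\end{proposition}

The graphs of $\nabla u^\pm$ are the parabolic manifolds. For Newtonian problems their analyticity goes back to \cite{Mc}; we give a direct proof, valid for all our $\a$.

\begin{proof}
\emph{Step 1: a scalar equation.} Use $s=-\f$ as the independent variable, and put $w=r'=dr/ds$. For large $r$ and $|w|\le1$, a solution with $\dot s>0$ satisfies
\[
\dot s=\Omega:=\Big(\frac{\nu^2r^2+2h+2V}{r^2+w^2}\Big)^{1/2}=\nu+O(r^{-2}),\qquad G=r^2(\nu-\Omega)=O(1).
\]
From $\ddot r=\Omega^2r''+w\dot\Omega$ and \eqref{polar} we obtain
\begin{equation}\label{scalar}
r''=f(s,r,r'),\qquad f=\Omega^{-2}\Big(V_r+\frac{G^2}{r^3}+\frac{wV_\f}{r^2}-\frac{2w^2\Omega G}{r^3}\Big).
\end{equation}
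The function $f$ is holomorphic for $|\operatorname{Im}s|<1$, $|\arg r|<1$, $|r|$ large and $|w|<2$. There $f=-M\nu^{-2}r^{-\a-1}+O(|r|^{-3})$ and $f_s=O(|r|^{-\a-2})$. Since $\a<2$, Cauchy's estimates give $R_0$ such that, for real $s$, $r\ge R_0$ and $|w|\le1$,
\begin{equation}\label{fest}
-f\asymp r^{-\a-1},\qquad f_r\asymp r^{-\a-2},\qquad f_w=O(r^{-3}).
\end{equation}
In this region the difference $\xi$ of two solutions satisfies $\xi''=a\xi+b\xi'$ with $a>0$, and so does a solution of the linearized equation. Consequently
\begin{equation}\label{comp}
\xi(s_0)=0,\quad \xi'(s_0)>0\quad\Longrightarrow\quad \xi'(s)\ge\xi'(s_0)\exp\int_{s_0}^sb\quad\text{for }s\ge s_0.
\end{equation}

\emph{Step 2: shooting.} Start from $r(s_0)=r_0\ge R_0$ with slope $w\in(0,1]$. By concavity the solution either increases to infinity or reaches a maximum $r_*$. In the second case
\begin{equation}\label{speed}
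r'^2\asymp r^{-\a}-r_*^{-\a}
\end{equation}
on both sides of the maximum. If $R_0$ is large this gives $|r'|\le1/2$, and the solution returns to $r_0$.

The returning slopes form an open set containing all small $w$. By \eqref{comp} this set is an interval $(0,w^+)$, with $w^+=w^+(s_0,r_0)\le1/2$, and the length of the return interval has positive derivative in $w$. This length tends to $0$ as $w\to0$. It tends to $\infty$ as $w\to w^+$, because the solution with slope $w^+$ does not return. Hence each length is attained exactly once. Together with \eqref{speed}, this proves (i) for any $R>R_0$.

Passing to the limit in \eqref{speed}, we see that the solution with slope $w^+$ is \emph{parabolic}: $r\to\infty$ and $r'\to0$. Any parabolic solution has $r'\asymp r^{-\a/2}$, and thus $r\asymp s^{2/(2+\a)}$ as $s\to\infty$. For the difference of two such solutions $b$ is integrable. By \eqref{comp}, only one parabolic solution starts from $(s_0,r_0)$.

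\emph{Step 3: $w^+$ is analytic.} Let $\bar r$ be a parabolic solution with $r_0>R_0$, and translate $s_0$ to $0$. Let $\mathcal X\subset C^2[0,\infty)$ and $\mathcal Y\subset C^0[0,\infty)$ be the Banach spaces defined by the norms
\[
\|\xi\|_{\mathcal X}=\sup_s\sum_{j=0}^2(1+s)^j|\xi^{(j)}(s)|,\qquad \|\eta\|_{\mathcal Y}=\sup_s\,(1+s)^2|\eta(s)|.
\]
We have $\bar r^{-\a-2}\asymp(1+s)^{-2}$ and $\bar r^{-3}=O((1+s)^{-3/2})$. By Step 1, the map
\[
(\tau,\xi)\mapsto\big(\xi''-f(s+\tau,\bar r+\xi,\bar r'+\xi')+f(s,\bar r,\bar r'),\ \xi(0)\big)
\]
from $\R\times\mathcal X$ to $\mathcal Y\times\R$ is therefore bounded and holomorphic in a complex neighbourhood of $0$. Its differential in $\xi$ at $0$ is $\xi\mapsto(\xi''-b\xi'-a\xi,\xi(0))$, with $a\asymp(1+s)^{-2}$ and $b=O((1+s)^{-3/2})$. It is injective by \eqref{comp}.

To prove that it is onto, take $(\eta,\xi_0)\in\mathcal Y\times\R$ and solve $\xi''-b\xi'-a\xi=\eta$ on $[0,n]$, with $\xi(0)=\xi_0$ and $\xi(n)=0$. The maximum principle gives $|\xi|\le|\xi_0|+\sup|\eta/a|$. Letting $n\to\infty$ we get a bounded solution on $[0,\infty)$. It satisfies $(\xi'\exp(-\int b))'=O((1+s)^{-2})$. So $\xi'$ has a limit, which must be $0$, and $\xi\in\mathcal X$ follows.

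The analytic implicit function theorem now gives parabolic solutions depending analytically on $(s_0,r_0)$. By uniqueness, $w^+$ is analytic.

\emph{Step 4.} Let $p^+(z)$ be the initial momentum of the parabolic solution starting at $z$. Its graph is a surface in $\{H=h\}$, tangent to the non-vanishing Hamiltonian vector field, and so it is Lagrangian. Thus $p^+=\nabla u^+$ on $[R,\infty)\times\R$, and the mean of $G=\partial_\f u^+$ over a circle does not depend on the radius. By the first equation in \eqref{polar}, $G\to G_0$ uniformly as $r\to\infty$. This proves (ii) for $u^+$.

The initial slope of an outer arc increases to $w^+$ as $\f_0-\f_1\to\infty$. The convergence is uniform by periodicity and Dini's theorem. Moreover $G_{\rm out}\ne\partial_\f u^+(R,\f_0)$, because an outer arc is not parabolic. The same arguments for decreasing $s$ give $u^-$ and the rest of (iii).
\end{proof}

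\subsection{Slow rotation}

Put $\lambda=\frac12+\frac1\a>1$.

\begin{proposition}\label{outslow}
Fix $\kappa_1,\Gamma>0$. Let $R$ be large enough, then let $h<0$ be close enough to $0$, and let $0\le\kappa_1\nu\le|h|$. A solution which leaves $B_R(0)$ with data $(\f,G)$, where $|G|\le\Gamma$ and $\nu|G|\le|h|/2$, returns transversally with data $(\f',G')$ depending continuously on $(\f,G)$. If $G_*$ is its angular momentum at the farthest point, then $\nu|G_*|\le3|h|/4$ and
\[
|G'-G|\le e(R),\qquad|G_*-G|\le e(R),\qquad|\f'-\f+\Theta(G_*)|\le2.
\]
Here $\Theta(G)=\tau_0\nu|h+\nu G|^{-\lambda}$, and $\tau_0>0$ depends only on $M$ and $\a$.
\end{proposition}

\begin{proof}
Take $R$ with $e(R)\le\kappa_1/4$. By Lemma \ref{far}, $\nu|G(t)|\le3|h|/4$ as long as $r\ge R$. Then $V\ge|h|/4$ by \eqref{polar}. So $r$ is bounded, and by \eqref{rdd} the solution returns transversally after a time $T$. At the farthest point, \eqref{polar} gives
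\[
\frac M{\a r_*^\a}\big(1+O(r_*^{\a-2})\big)=|h+\nu G_*|\asymp|h|.
\]
Integrating \eqref{rdd}, we find $\dot r^2=\frac{2M}\a(r^{-\a}-r_*^{-\a})(1+O(r^{\a-2}))$. A second integration yields
\[
T=\tau_0|h+\nu G_*|^{-\lambda}+O(r_*^{3\a/2-1})+O(R^{1+\a/2}).
\]
Since $\nu\le Cr_*^{-\a}$ and $\a<2$, the difference $\nu T-\Theta(G_*)$ tends to $0$ uniformly as $h\to0$. Lemma \ref{far} gives $|\f'-\f+\nu T|<1$ and the estimates on $G$.
\end{proof}

We call $\Lambda=\nu^2|h|^{-\lambda-1}$ the \emph{twist}. There is $C_0=C_0(M,\a)$ such that
\begin{equation}\label{twist}
\Lambda/C_0\le\Theta'(G)\le C_0\Lambda\qquad\text{for }\nu|G|\le3|h|/4.
\end{equation}

\section{Inner dynamics}\label{inner}

\subsection{The variational formulation}

Where $h+\Phi_\nu>0$, the set $\{p:H(z,p)\le h\}$ is a disc centred at $i\nu z$, with support function
\begin{equation}\label{F}
F(z,v)=\max_{H(z,p)\le h}\langle p,v\rangle=\sqrt{2(h+\Phi_\nu(z))}\,|v|+\nu\langle iz,v\rangle .
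\end{equation}
Up to a constant factor, $L(\g)=\int F(\g,\dot\g)$ is the Jacobi-type functional of \cite{So}. By Maupertuis' principle its extremals are the reparametrized solutions of \eqref{pb}, and $\partial_vF=p$ along them. In particular, if the ends of an extremal move along a circle $r=R$, the first variation of $L$ is the difference between the final and the initial value of $G\,d\f$.

For $h<0$ and $\nu\neq0$ large clockwise circles have $L<0$, so that no exact form on the plane can make $F$ positive. On $X$ this obstruction disappears.

\begin{lemma}\label{psi}
There is a continuous function $\psi:X\to\R$ such that $d\psi=d\f$ on every end, and $|d\psi|\le C_\psi|dz|$ along paths in $\{r\le\rho\}$.
\end{lemma}

\begin{proof}
For $d\in\{1,\dots,N\}$ put $J^d_d=2\pi/(N-2)$, and $J^d_k=-2\pi/(N-2)$ for $k\ne d$. Then $\sum_kJ_k^d=-2\pi$. Hence on the part $r\ge\rho$ of the cut plane there is a primitive $\psi_d$ of $d\f$ which jumps by $J_k^d$ when the $k$-th slit is crossed counterclockwise. Its values on the two banks are constants $y_k^d\pm J_k^d/2$. Fix a smooth function $\chi$ which vanishes near the centres and equals $1$ for $r\ge\rho$. Extend $\psi_d$ to the whole banks by $y^d_k\pm\chi J^d_k/2$, and then to a Lipschitz function on the cut plane.

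Orient the edges of the tree of tiles towards a fixed point at infinity of the tree, so that each tile has exactly one outgoing edge. If this edge crosses the slit $d$, put $\psi_d$ on the tile. Two tiles adjacent along the slit $k$ then have opposite jumps there. Since opposite banks are glued, the two functions differ by a single constant on the common boundary. A tree has no cycles, so we can add constants on the tiles to obtain a continuous function.
\end{proof}

\begin{lemma}\label{pos}
There is $\kappa_1\in(0,1)$, depending only on $V$, such that in the fast regime $h+\Phi_\nu>0$ everywhere, and $\widetilde F=F-G_0\,d\psi$ satisfies
\[
\widetilde F\ge c|\dot z|\ \text{ on each region }\{r\le{\rm const}\},\qquad\widetilde F\ge\sqrt V\,|\dot r|\ \text{ for }r\ge\rho.
\]
Here $c>0$ may depend on the region, on $h$ and on $\nu$.
\end{lemma}

\begin{proof}
We have $|h|,|G_0|\le\kappa_1$. If $r\le\rho$ and $|p|\le C_\psi|G_0|$, then for small $\kappa_1$
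\[
H(z,p)-h\le\tfrac12C_\psi^2G_0^2+(\rho C_\psi+1)|h|-V\le-\tfrac12\inf_{B_\rho(0)}V .
\]
So $\{H\le h\}$ contains a slightly larger disc $|p|\le C_\psi|G_0|+c$, and \eqref{F} gives $\widetilde F\ge c|\dot z|$.

For $r\ge\rho$ and small $\kappa_1$ we have $G_0^2\le r^2V$. Therefore, for $b\in\R$,
\[
H(z,G_0\nabla\f+b\nabla r)-h=\frac{b^2}2+\frac{G_0^2}{2r^2}-V\le\frac{b^2-V}2 .
\]
With $b=0$ this shows that $G_0\nabla\f$ is interior to $\{H\le h\}$, which gives the first bound. With $b=\pm\sqrt V$ it gives the second.
\end{proof}

In the fast regime, a path which starts in $\{r\le R\}$ and has bounded $\widetilde F$-length stays in a region where $r$ is bounded, because $\int^\infty r^{-\a/2}dr=\infty$. It therefore has bounded Euclidean length. By the Arzel\`a--Ascoli theorem and lower semicontinuity, any two points of $X$ are joined by a minimizer of $L$. The minimizers with ends in a compact set form a compact family.

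Away from the branch points, $F$ is locally a Finsler metric up to an exact form. There the minimizers are smooth extremals, and their uniform convergence implies $C^1$ convergence. If $\a=1$ this is also true at the branch points: $|\zeta|^2(h+\Phi_\nu)$ is analytic and positive at $\zeta=0$, so $F$ is an analytic Finsler metric in the coordinate $\zeta$.

\subsection{Existence of inner solutions: fast rotation}

Fix $(h,\nu)$ in the fast regime, and $R$ as in Proposition \ref{outfast}. Let $S_P(x,y)$ be the minimum of $L$ over the paths in $X$ from $(R,x)\in E_P^-$ to $(R,y)\in E_P^+$. These paths are not required to stay in $\{r\le R\}$. Define the continuous function
\[
\Psi_P(x,y)=u^-(R,x)+S_P(x,y)-u^+(R,y).
\]

\begin{proposition}\label{infast}
The function $\Psi_P$ attains its minimum on a non-empty compact set. This set has a compact neighbourhood $U_P$ such that, for $(x,y)\in U_P$, every path realizing $S_P(x,y)$ starts with $\dot r<0$ and ends with $\dot r>0$.
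\end{proposition}

\begin{proof}
By Proposition \ref{outfast}(ii) and Lemma \ref{psi}, $\Psi_P$ differs by a bounded function from the $\widetilde F$-distance between the two points. The lines of $E_P^-$ and $E_P^+$ share at most one edge. Hence the distance in the tree between the tiles of the two points tends to infinity with $|x|+|y|$. Distinct slits are a positive distance apart, so the Euclidean length of any connecting path tends to infinity too. By the discussion after Lemma \ref{pos}, $\Psi_P\to+\infty$. This proves the first claim.

By \eqref{F}, $F\ge du^\pm$ in $E_P^\pm\cap\{r\ge R\}$, with equality along the integral curves of $\dot z=\nabla u^\pm-i\nu z$. Take $z^\pm\in E_P^\pm$ with $r>R$, and cut any path $\g$ from $z^-$ to $z^+$ at its first and last points on $\{r=R\}$. We get
\begin{equation}\label{cal}
u^-(z^-)+L(\g)-u^+(z^+)\ge\min\Psi_P.
\end{equation}
Now let $(x,y)$ minimize $\Psi_P$, and prolong a path realizing $S_P(x,y)$ backwards and forwards by those integral curves. The prolonged path gives equality in \eqref{cal}. So it is a minimizer between its ends, and has no corners. Hence the original path starts with momentum $\nabla u^-$ and ends with momentum $\nabla u^+$, and $\dot r$ has the required signs. By compactness of the minimizers, the signs persist in a neighbourhood.
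\end{proof}

We denote by $\cA_P$ the compact family of the paths realizing $S_P(x,y)$ with $(x,y)\in U_P$.

\subsection{Existence of inner solutions: slow rotation}

In this subsection $h=\nu=0$, and the model arcs are taken with $R=2\rho$.

\begin{proposition}\label{inslow}
For $P\in\cP$ and $(x,y)\in\R^2$ there is a collision-free zero-energy solution $\g_{x,y}$ of $\ddot z=\nabla V(z)$ which goes from $2\rho e^{ix}$ to $2\rho e^{iy}$ inside $B_{2\rho}(0)$ and separates the centres according to $P$. Its initial state and its duration are continuous in $(x,y)$.
\end{proposition}

The use of non-positive curvature follows \cite{KlKn}. The principle that a collision forces a small loop, which a suitable homotopy class forbids, appears in various forms in \cite{BaCa,BK2,Ca,SoTe,Yu}.

\begin{proof}
Zero-energy solutions for $V_\eps$ are the geodesics of the metric $2V_\eps|dz|^2$. Its curvature is non-positive, because $V_\eps$ is a sum of functions with harmonic logarithm, so that $\log V_\eps$ is subharmonic. By \eqref{LJ}, $r^2$ is a strictly convex function of time where $r\ge\rho$. Hence a geodesic arc with ends on $\{r=2\rho\}$ stays inside that circle and is transversal to it, and its prolongation never returns to the circle.

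\emph{Case $\a=1$.} The metric $2V|dz|^2$ lifts to a smooth complete metric on $X$. By the Cartan--Hadamard theorem, a unique geodesic joins $(2\rho,x)\in E_P^-$ to $(2\rho,y)\in E_P^+$, and it depends continuously on $(x,y)$. If it met a branch point, the deck involution $\zeta\mapsto-\zeta$ would reverse it and exchange its two points on $\{r=2\rho\}$. This contradicts Lemma \ref{model}(ii). Lemma \ref{model}(i) gives the separation property.

\emph{Case $\a>1$.} For $\eps\in(0,1]$ the metric $2V_\eps|dz|^2$ is complete on $\mathcal D$. Let $\g^\eps$ be the minimizing geodesic homotopic to $\beta_{x,y}$ in $\mathcal D$ with fixed ends.

We claim that $\g^\eps$ has property (iii) of Lemma \ref{model}. Otherwise, in the universal covering of $\mathcal D$, a lift $\tilde\g$ meets $g\tilde\g$ at an interior point, where the deck transformation $g$ has the forbidden winding numbers. The two arcs lie on distinct complete geodesics, since $g$ has infinite order and cannot preserve a compact arc. By the Cartan--Hadamard theorem they meet exactly once, transversally, and their four ends are distinct. They lie in the simply connected surface $\{r\le2\rho\}$, with ends on its boundary. Their intersection number modulo $2$ is invariant under homotopies with fixed ends. So the corresponding lift $\tilde\beta_{x,y}$ meets $g\tilde\beta_{x,y}$, which contradicts Lemma \ref{model}(iii).

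Next we show that, for $(x,y)$ in a compact set, the arcs $\g^\eps$ stay uniformly away from the centres. Suppose that along a sequence the minimal distance $d_n$ from $c_k$ tends to $0$. Rescale $z-c_k$ by $d_n$, and divide the potential by $m_kd_n^{-\a}/\a+\eps_nd_n^{-2}$. Along a subsequence, the orbits converge locally in $C^1$ to a zero-energy orbit with pericentre $1$ for a central potential $a\varrho^{-\a}+(1-a)\varrho^{-2}$, where $0\le a\le1$. In polar coordinates $(\varrho,\theta)$ this orbit satisfies $(d\varrho/d\theta)^2=a\varrho^2(\varrho^{2-\a}-1)$, and it is given by
\[
\varrho(\theta)=\Big(\cos\frac{\sqrt a\,(2-\a)\theta}2\Big)^{-2/(2-\a)} .
\]
If $a>0$, it is defined beyond $[-\pi,\pi]$, because $\a>1$, and $\varrho(\theta+2\pi)-\varrho(\theta)$ changes sign at $\theta=-\pi$. If $a=0$, the approximating orbits are graphs $\varrho_n(\theta)$ over $[-2\pi,2\pi]$ with a minimum at $0$; then $\varrho_n(\theta+2\pi)-\varrho_n(\theta)$ is non-positive at $-2\pi$ and non-negative at $0$. In both cases, for large $n$, the arc contains a small loop winding once around $c_k$. This contradicts the claim.

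The lengths of the arcs are bounded, by comparison with $\beta_{x,y}$. Letting $\eps\to0$, we obtain a collision-free geodesic $\g_{x,y}$ of $2V|dz|^2$ homotopic to $\beta_{x,y}$. It is unique: two such geodesics would produce a geodesic monogon or bigon in the universal covering of $\mathcal D$, which the Gauss--Bonnet formula excludes. Uniqueness and the uniform bounds imply continuity.
\end{proof}

Prolong $\g_{x,y}$ to all times. It enters $B_\rho(0)$, because $P$ is a non-trivial partition. Integrating $\frac{d^2}{dt^2}r^2\ge cr^{-\a}$ from $r=\rho$, we find on its two tails
\begin{equation}\label{tails}
|\dot r|\ge cr^{-\a/2}\quad\text{for }r\ge2\rho,\qquad\int_{\{r\ge R\}}r^{-2}dt\le CR^{\a/2-1}\quad\text{for }R\ge2\rho,
\end{equation}
uniformly in $(x,y)$. By \eqref{polar}, $G$ has limits $G_P^\pm(x,y)$ as $t\to\pm\infty$, and the convergence is uniform as $r\to\infty$. So the functions $G_P^\pm$ are continuous. There is also a constant $\Gamma$ such that $|G_P^\pm|\le\Gamma-1$, and $\f$ varies by at most $\Gamma-1$ on each tail, for all $P,x,y$.

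\begin{signlemma}\label{sign}
There is $L_0>0$ such that, for every $P\in\cP$ and $(x,y)\in\R^2$,
\[
yG_P^+(x,y)>0\ \text{ if }|y|\ge L_0,\qquad xG_P^-(x,y)<0\ \text{ if }|x|\ge L_0.
\]
\end{signlemma}

The proof is given in Section \ref{signproof}.

\section{A finite-dimensional reduction}\label{red}

\subsection{Fast rotation}

Choose $L_1$ such that $U_P\subset[-L_1,L_1]^2$ for all $P$. An outer arc \emph{with $q$ turns} is one which goes from $(R,y)$ to $(R,x-2\pi q)$, with $|x|,|y|\le L_1$. A \emph{weak solution with code} $(q_j,P_j)_{j\in\Z}$ is a plane curve in which, for each $j$, an outer arc with $q_j$ turns is followed by the projection of an arc of $\cA_{P_j}$, and the states agree at all junctions. If it avoids the centres, it is a solution of \eqref{pb} once suitably parametrized.

\begin{proposition}\label{gluefast}
In the fast regime there is $q_0$ such that every code with all $q_j\ge q_0$ is realized by a weak solution. If the code is $n$-periodic, the sequence of arcs can be taken $n$-periodic.
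\end{proposition}

\begin{proof}
Choose $\eta>0$ such that $\Psi_P\ge\min\Psi_P+\eta$ on $\partial U_P$ for every $P$. Let $O_q(y,x)$ be the value of $L$ on the outer arc from $(R,y)$ to $(R,x-2\pi q)$. Its gradient is $(-G_{\rm out},G_{\rm in})$. By Proposition \ref{outfast}(iii), there is $q_0$ such that for $q\ge q_0$ the function
\[
\omega_q(y,x)=O_q(y,x)+u^+(R,y)-u^-(R,x)
\]
has oscillation less than $\eta/2$ on $[-L_1,L_1]^2$. For an $n$-periodic code, minimize
\[
\sum_{j\in\Z/n\Z}\big(O_{q_j}(y_{j-1},x_j)+S_{P_j}(x_j,y_j)\big)=\sum_{j\in\Z/n\Z}\big(\omega_{q_j}(y_{j-1},x_j)+\Psi_{P_j}(x_j,y_j)\big)
\]
over $\prod_jU_{P_j}$. At a minimum, no $(x_j,y_j)$ lies on $\partial U_{P_j}$. Indeed, moving it to a minimum point of $\Psi_{P_j}$ would lower that term by at least $\eta$, and would change at most two terms $\omega$.

Choose arcs of $\cA_{P_j}$ with ends $(x_j,y_j)$. Deform one of them near an endpoint, together with the adjacent outer arc. The first variation must vanish, so the two values of $G$ at the junction agree. The signs of $\dot r$ agree by Proposition \ref{infast}, and hence so do the states.

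For a general code, apply this to periodic codes which agree with it for $|j|\le n$. Then let $n\to\infty$, using the compactness of the families $\cA_P$ and a diagonal argument.
\end{proof}

\subsection{Slow rotation}

We use the Poincar\'e--Miranda theorem \cite{Mi}: a continuous map from a box of $\R^d$ to $\R^d$ has a zero if, for each $i$, its $i$-th component is positive on one of the two $i$-th faces and negative on the other.

\begin{proposition}\label{glueslow}
There are $\kappa_2>0$ and $R$ such that the conclusion of Theorem \ref{main} holds with $\bar R=R$ whenever $-\kappa_2<h<0$ and $0\le\kappa_1\nu\le|h|$.
\end{proposition}

\begin{proof}
\emph{Choice of the constants.} By the Sign Lemma there is $g\in(0,\kappa_1/2)$ such that, for all $P$, on the square $[-L_0,L_0]^2$ we have $|G_P^+|\ge2g$ when $|y|=L_0$, and $|G_P^-|\ge2g$ when $|x|=L_0$. Put
\[
C_1=2\Gamma+2+\pi,\qquad\Lambda_0=\frac{2C_0(C_1+2L_0+1)}g,\qquad D=C_1+C_0\Lambda_0(\Gamma+1)+1,
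\]
and $Q=[-L_0-2D,L_0+2D]^2$. Again by the Sign Lemma, there is $\eta\in(0,g/4)$ such that on $Q$ we have $|G^+_P|\ge2\eta$ when $|y|\ge L_0$, and $|G_P^-|\ge2\eta$ when $|x|\ge L_0$.

For $(x,y)\in Q$, consider the solution of \eqref{pb} which enters $B_R(0)$ with the same $\f$ and $G$ as $\g_{x,y}$. Take $R$ large, with $e(R)<\min\{\eta,\delta\}$, and then $\kappa_2$ small, so that Proposition \ref{outslow} applies. Since $h$ and $\nu$ are small, by continuous dependence this solution is collision-free, leaves $B_R(0)$ transversally, and separates the centres according to $P$. By \eqref{tails}, its entry and exit data $(\f^\mp,\widehat G^\mp)$ are continuous functions on $Q$ with
\[
|\f^--x|\le\Gamma,\qquad|\f^+-y|\le\Gamma,\qquad|\widehat G^\pm-G_P^\pm|\le\eta.
\]

\emph{The equations.} Given $(P_j)_{j\in\Z/n\Z}$, the unknowns are the points $(x_j,y_j)\in Q$. After the $j$-th inner arc, start an excursion with data $(\f_j^+,\bar G_j)$, where $\bar G_j$ is specified below, and let $(\f_j',G_j')$ be its return data. Choose an integer $q$ with $|2\pi q-\Theta(0)|\le\pi$, and put
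\[
A_j=\f^-_{j+1}-\f_j'-2\pi q,\qquad B_j=G_j'-\widehat G^-_{j+1}.
\]
A common zero of these functions at which $\bar G_j=\widehat G_j^+$ for all $j$ gives the required periodic solution. By Proposition \ref{outslow},
\begin{equation}\label{A}
\big|A_j-(x_{j+1}-y_j)-\big(\Theta(G_{*,j})-\Theta(0)\big)\big|\le C_1,\qquad|G_{*,j}-\bar G_j|\le\eta,\qquad|G'_j-\bar G_j|\le\eta.
\end{equation}

\emph{Case $\Lambda\le\Lambda_0$.} Here $\nu^2/h^2\le\Lambda_0|h|^{\lambda-1}$, so $\nu\Gamma\le|h|/2$ if $\kappa_2$ is small. We may therefore take $\bar G_j=\widehat G_j^+$. Use the variables $v_j=x_{j+1}-y_j\in[-D,D]$ and $y_j\in[-L_0-D,L_0+D]$. By \eqref{twist} and \eqref{A}, $|A_j-v_j|\le D-1$. Hence $\pm A_j>0$ when $v_j=\pm D$.

When $y_j=\pm(L_0+D)$ we have $\pm x_{j+1}\ge L_0$. Then $\pm G^+_{P_j}\ge2\eta$ and $\mp G^-_{P_{j+1}}\ge2\eta$. Since $B_j$ is within $3\eta$ of $G^+_{P_j}-G^-_{P_{j+1}}$, we get $\pm B_j>0$. The Poincar\'e--Miranda theorem gives a zero.

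\emph{Case $\Lambda>\Lambda_0$.} Let all $x_j,y_j$ vary in $[-L_0,L_0]$, and let $\bar G_j$ be the point of $[-g,g]$ nearest to $\widehat G_j^+$. This is admissible because $\nu g\le|h|/2$. If $\bar G_j=\pm g$, then \eqref{twist} and \eqref{A} give
\begin{equation}\label{trunc}
\pm A_j\ge\frac{\Lambda_0g}{2C_0}-2L_0-C_1=1.
\end{equation}
In particular this holds when $y_j=\pm L_0$. When $x_{j+1}=\pm L_0$ we have $\pm B_j\ge(2g-\eta)-(g+\eta)>0$. So there is a zero. By \eqref{trunc}, at this zero $|\bar G_j|<g$, and therefore $\bar G_j=\widehat G_j^+$.

In both cases the bound on the argument of $e^{i\nu t}z$ follows from Lemma \ref{far}.
\end{proof}

\section{Collision-free weak solutions}\label{coll}

It remains to exclude collisions in the fast regime.

\begin{proposition}\label{nocoll}
There are integers $q',q'',q_1\ge q_0$ with the following property. Suppose that the numbers of turns of the outer arcs before and after an inner arc of a weak solution form one of the pairs
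\[
(q,q'),\qquad(q',q''),\qquad(q'',q),\qquad\text{with }q\ge q_1.
\]
Then this inner arc is collision-free.
\end{proposition}

\begin{proof}
\textbf{1) $\a\in(1,2)$.} In this case no minimizer passes through a branch point. Near such a point,
\[
F=(1+o(1))\sqrt{2m_k/\a}\,|z-c_k|^{-\a/2}|dz|.
\]
On $X$ the leading term is the metric of a flat cone of total angle $2\pi(2-\a)<2\pi$. Take two points at distance $d$ from the vertex. A path joining them through the vertex has length at least $2d$, while their distance is at most $2d\sin(\pi(2-\a)/2)$. For small $d$ this gives a path with smaller $L$.

\textbf{2) $\a=1$.} For $\g\in\cA_P$ with ends $(x,y)$, put
\[
\Delta(\g)=\big(G_{\rm initial}-\partial_\f u^-(R,x),\ G_{\rm final}-\partial_\f u^+(R,y)\big)\in\R^2 .
\]
Suppose that $\g$ passes through a branch point. The extremals through this point, with direction close to that of $\g$, form an analytic one-parameter family. They cross $\{r=R\}$ transversally near the two ends of $\g$. Since $u^\pm$ are analytic, $\Delta$ is an analytic function of the direction on this family.

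The arc $\g$ meets finitely many branch points, and every colliding arc of $\cA_P$ close to $\g$ belongs to one of the corresponding families. The colliding arcs form a compact subset of $\cA_P$. Hence their images under $\Delta$, for all $P$, are covered by finitely many real-analytic curves defined on compact intervals.

Discard the curves which are contained in a coordinate axis, and let $\mathcal C$ be the union of the others. This compact set meets the axes in finitely many points. Choose $\eta>0$ such that none of these points has norm in $(0,\eta)$.

Let $I_q$ be the set of the values of the two differences \eqref{defect} on the outer arcs with $q$ turns. By Proposition \ref{outfast}(iii), $I_q$ is a compact subset of $\R\setminus\{0\}$ which shrinks to $0$ as $q\to\infty$. An inner arc between outer arcs with $q$ and $\tilde q$ turns has $\Delta\in I_q\times I_{\tilde q}$. This set misses the axes, so the arc is collision-free if the set also misses $\mathcal C$.

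Choose $q'\ge q_0$ such that $I_q\subset(-\eta,\eta)$ for all $q\ge q'$. For such $q$, the compact sets $I_q\times\{0\}$ and $\{0\}\times I_q$ miss $\mathcal C$. Hence there is an integer $n(q)\ge q$ such that $I_q\times I_{\tilde q}$ and $I_{\tilde q}\times I_q$ miss $\mathcal C$ for all $\tilde q\ge n(q)$. It suffices to take $q''=n(q')$ and $q_1=n(q'')\ge n(q')$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{osc}]
Let $\kappa$ be the least of the constants $\kappa_1,\kappa_2$ of the configuration and of its mirror image. By Proposition \ref{glueslow}, we only have to treat the fast regime.

Choose $\bar R$ larger than all the values of $r$ on the arcs of the families $\cA_P$ and on the outer arcs with $q'$ or $q''$ turns. By Lemma \ref{far}, we may also assume that $\f+\nu t$ varies by less than $\delta$ on the part $r\ge\bar R$ of any outer arc. Choose $\bar q\ge q_1$ such that every outer arc with at least $\bar q$ turns goes beyond $\bar R$. By concavity, such an arc crosses $\partial B_{\bar R}(0)$ exactly twice, transversally.

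Given $(P_j)$ and $q_j\ge\bar q$, form a code by replacing each pair $(q_j,P_j)$ with the block
\[
(q_j,P_j),\quad(q',P_j),\quad(q'',P_j).
\]
Proposition \ref{gluefast} gives a weak solution with this code, and it is collision-free by Proposition \ref{nocoll}. Its $j$-th passage in $B_{\bar R}(0)$ consists of three arcs of $\cA_{P_j}$ and of arcs in $\{r\ge R\}$. The latter contribute equally to all the winding numbers. Since three is odd, Lemma \ref{model}(i) shows that the passage separates the centres according to $P_j$.

Proposition \ref{outfast}(i) gives the sizes of the excursions, which proves Theorem \ref{osc}. For Theorem \ref{main}, take $q_j=\bar q$ for all $j$ and use the periodic case of Proposition \ref{gluefast}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{symb}]
Let $\Pi$ be the closure of the set of the states at which the periodic solutions just constructed enter $B_{\bar R}(0)$. In both regimes these solutions are concatenations of arcs taken from compact families which do not depend on the sequence. Their limits are concatenations of the same kind. So the limits are collision-free, by Proposition \ref{nocoll} in the fast regime, and they meet $\partial B_{\bar R}(0)$ only transversally, at bounded intervals of time.

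It follows that the map $\mathfrak R$ from one entry to the next is a homeomorphism of the compact set $\Pi$, and that the partition determined by the next passage is locally constant. The itinerary map $\pi$ is thus continuous and intertwines $\mathfrak R$ with the shift. Its image is closed and contains the periodic sequences, so it is all of $\cP^\Z$.
\end{proof}

\section{Proof of the Sign Lemma}\label{signproof}

We show that $G_P^+(x,y)>0$ if $y$ exceeds a constant independent of $x$. The other three statements follow by reflection and by time reversal. Write $z(t)$ for the prolonged solution $\g_{x,y}$, and put
\[
v=\dot z,\qquad d_k=z-c_k,\qquad G_k=d_k\times v,\qquad\mu_k=m_k|d_k|^{-\a-2},
\]
where $\times$ is the determinant of two plane vectors. Then
\begin{equation}\label{Gk}
\dot G_k=\sum_j\mu_j\,d_j\times d_k,\qquad|v|^2\,d_j\times d_k=G_j\langle d_k,v\rangle-G_k\langle d_j,v\rangle.
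\end{equation}

\paragraph{Step 1: the last exit from the convex hull.} Let $K$ be the convex hull of the centres. The solution meets $K$, since otherwise all its winding numbers would be equal. It cannot be contained in a line through all the centres, since it goes from $K$ to infinity without collisions.

Let $\tau$ be the last time at which $z\in K$. The point $z(\tau)$ lies on an edge of $K$ and is not a centre. The velocity is transversal to that edge. Indeed, suppose it were tangent. If the centres are collinear, the solution would stay on their line. If they are not, the acceleration would point strictly to the side of $K$, and $z$ would be in $K$ just after $\tau$.

It follows that $\tau$ and $z(\tau)$ depend continuously on $(x,y)$. As $\R^2$ is connected, $z(\tau)$ stays in a single open segment of $\partial K\setminus\{c_1,\dots,c_N\}$.

Let $t_1>\tau$ be the time at which $z$ leaves $B_{2\rho}(0)$. For $t\ge\tau$ let $\theta_k(t)$ be the continuous argument of $d_k$ with $|\theta_k(t_1)-y|<\pi/2$. For $t>\tau$ we have $z\notin K$, so these arguments differ pairwise by less than $\pi$. The value $\theta_k(\tau)$ is continuous in $(x,y)$, and $z(\tau)$ stays in a segment which does not contain $c_k$. Hence $\theta_k(\tau)$ is bounded on $\R^2$. Put $\theta^*=\max_k\theta_k$. For all large $y$, uniformly in $x$, we obtain
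\begin{equation}\label{up}
\theta^*(t_1)>\theta^*(\tau).
\end{equation}

\paragraph{Step 2: a maximum principle.} The function $\theta^*$ has no local maximum in $(\tau,\infty)$. At such a point some $\theta_k=\theta^*$ would have a local maximum. Since $G_k=|d_k|^2\dot\theta_k$, we would have $G_k=0$ and $\dot G_k\le0$. But $d_j\times d_k\ge0$ for all $j$, so by \eqref{Gk} all these determinants would vanish. The solution would then move on a line through all the centres, which we have excluded.

By \eqref{up}, for $t>t_1$ the maximum of $\theta^*$ on $[\tau,t]$ is therefore attained only at $t$. So $\theta^*$ is strictly increasing on $[t_1,\infty)$. In particular there are arbitrarily large times at which, for some $k$, $\theta_k=\theta^*$ and $G_k>0$. By \eqref{tails}, $\langle d_j,v\rangle>0$ for every $j$ at all large times. The second identity in \eqref{Gk} then gives an arbitrarily large time $t_2$ at which all the $G_j$ are positive.

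\paragraph{Step 3: the limit is positive.} Put $\underline G=\min_jG_j$. Suppose that $t\ge t_2$ and $\underline G=G_k>0$. By \eqref{Gk} and $|v|\asymp r^{-\a/2}$,
\[
\dot G_k\ge\frac{\underline G}{|v|^2}\sum_j\mu_j\langle d_k-d_j,v\rangle\ge-\frac{C\underline G}{|v|\,r^{\a+2}}\ge-\frac{C\underline G}{r^2}.
\]
By \eqref{tails}, $r^{-2}$ is integrable in time. Gronwall's inequality shows that $\underline G$ stays above a positive constant on $[t_2,\infty)$. Finally $G-G_k=c_k\times v\to0$ for every $k$, and so $G_P^+(x,y)>0$. \qed

\end{document}
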